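\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Freeze}{\textsc{Freeze}}

\title{Planar Isotonic Regression and Minimum-Energy Scheduling\\ in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weighted least-squares isotonic regression on $n$ arbitrary points in the plane, ordered by coordinatewise domination. For real data, the best previous bounds for computing the exact solution are $O(n^2\log n)$ in general and $O(n^2)$ on a grid. We give a deterministic, strongly polynomial algorithm that takes $n\cdot 2^{O(\sqrt{\log n\log\log n})}=n^{1+o(1)}$ time. Within the same bound it computes the minimum-energy schedule of Yao, Demers and Shenker for $n$ jobs on a variable-speed processor, for which the best previous bound is $O(n^2)$.

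Both problems have a decision procedure that is fast but sequential. We optimize over it by the serial form of parametric search that Kaplan, Katz, Saban and Sharir used for reverse shortest paths, which shrinks an interval of candidate values and simulates the decision procedure in phases. The new step is to compress each phase into a small instance of the original problem, so that the shrinking can be done recursively.
\end{abstract}

\section{Introduction}

This paper is about \emph{isotonic regression} in the plane. The input is a set $P$ of $n$ points, where each point $p=(x_p,y_p)$ carries an observation $z_p$ and a weight $w_p>0$. Write $p\preceq q$ when $x_p\le x_q$ and $y_p\le y_q$, and call $f\colon P\to\mathbb R$ \emph{isotonic} if $p\preceq q$ implies $f(p)\le f(q)$. The task is to find the isotonic function that minimizes
\[
\sum_{p\in P} w_p\,(f(p)-z_p)^2 .
\]
This is the standard nonparametric estimator for a response that increases with each of two covariates~\cite{BBBB,DR}.

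A closely related problem is \emph{minimum-energy scheduling}, introduced by Yao, Demers and Shenker~\cite{YDS}. Each of $n$ jobs requires a given amount of work within a given time window. One processor runs the jobs preemptively, at a speed $s(t)$ of our choice, and the goal is to minimize $\int \Pi(s(t))\,dt$ for a convex nondecreasing power function $\Pi$.

In both problems a near-linear sweep finds the part of the optimal solution that exceeds a given threshold $\lambda$, and the problem then splits into two independent subproblems. However, the natural choice of $\lambda$, an average, may split off a single element, and this leads to quadratic running time. What has been missing is a fast way to find the \emph{median} of the unknown solution.

\smallskip\noindent
{\bf Our contributions:}
We solve both problems exactly in $n\cdot 2^{O(\sqrt{\log n\log\log n})}$ time and $O(n)$ storage. This is optimal up to a subpolynomial factor. The algorithm is deterministic, uses only the four arithmetic operations and comparisons, and assumes nothing about the size or precision of the input numbers. To our knowledge, no subquadratic strongly polynomial bound had been proved for either problem.

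Section~\ref{sec:levels} solves a parametric problem on planar point sets and derives the regression result (Theorem~\ref{thm:iso}). Section~\ref{sec:energy} derives the scheduling result (Theorem~\ref{thm:energy}).

\smallskip\noindent
{\bf Our techniques:}
Finding the median is a search for a hidden parameter, guided by a sequential decision procedure. Kaplan, Katz, Saban and Sharir~\cite{KKSS} faced the same situation in the reverse shortest path problem for disk graphs. Building on Ben Avraham et al.~\cite{BFKKS}, they first shrink the search interval until it holds few critical values. They then simulate the decision procedure in phases, paying only logarithmically many calls to the unsimulated procedure in each phase. We follow this plan, with two changes.

First, their critical values are determined by pairs of objects, so geometric selection algorithms can shrink the interval. Ours are averages over subsets, and no such algorithm is at hand. We measure progress instead by an integer potential, obtained from the state of the sweep, that is monotone in $\lambda$.

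Second, a phase in~\cite{KKSS} follows all possible outcomes of its comparisons in a \emph{bifurcation tree}. We find the correct outcome without building the tree. Once the earlier phases are settled, their entire effect on the next block of $b$ points can be represented by $b+1$ points. The phase thereby becomes a small instance of the original problem, with a cheap decision procedure of its own, and we shrink the interval for it recursively.

A recursion of this shape, with a running time of the same form, was used by Schieber~\cite{Sch}, following Aggarwal et al.~\cite{AST}, for shortest $k$-link paths in Monge graphs. That problem has since been solved in $O(n\log n)$ time~\cite{CL}. The description of the optimal solution by thresholds is classical~\cite{BBBB,Fuj,HQ,MM}, and our sweep is a variant of the dynamic programs in~\cite{SWW,Stout}. We prove these facts in the form that we need.

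\smallskip\noindent
{\bf Previous work:}
On a line, least-squares isotonic regression takes linear time after sorting~\cite{BBBB}. In the plane, Dykstra and Robertson~\cite{DR} gave an iterative method. Spouge, Wan and Wilbur~\cite{SWW} gave an exact $O(n^2)$ algorithm for grids, and Stout~\cite{Stout} obtained $O(n^2\log n)$ for arbitrary point sets. Stout also showed that the $L_1$ version takes near-linear time; there the thresholds can be taken from the input. For an order given by a directed acyclic graph with $m$ edges, parametric flow~\cite{GGT,HQ} solves the least-squares problem in $O(nm\log(n^2/m))$ time. Faster methods exist whose running time depends on the precision. They include bisection on the threshold~\cite{Stout} and interior point methods~\cite{CKLPPS,KRS}.

For the scheduling problem, the direct implementation of the algorithm in~\cite{YDS} takes cubic time.\footnote{An $O(n\log^2 n)$ implementation is mentioned in~\cite{YDS} without details. We know of no proof of this remark, and the later papers cited here do not rely on it.} Li, Yao and Yao~\cite{LYY06} improved this to $O(n^2\log n)$, using the threshold sweep of Li and Yao~\cite{LY}. Quadratic algorithms were then given by Li, Yao and Yuan~\cite{LYY17} and by Shioura, Shakhlevich and Strusevich~\cite{SSS}.

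The shrink-and-bifurcate technique was improved by Chan and Huang~\cite{CH}, who reach $n^{8/7}$, up to logarithmic factors, for several problems whose critical values are distances. Standard parametric search~\cite{Meg} requires a parallel decision procedure. On a full grid one could be derived from~\cite{AALM}, but the grid spanned by $n$ scattered points has quadratic size.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Searching for a hidden value.}
Let $\lambda^*$ be an unknown real number. A \emph{test} at $\lambda$ reveals whether $\lambda^*\le\lambda$. We maintain numbers $\alpha<\lambda^*\le\beta$. After a test at $\lambda\in(\alpha,\beta)$ we replace $\beta$ by $\lambda$ if the answer is yes, and $\alpha$ by $\lambda$ otherwise. Given $M$ numbers, a binary search with $O(\log M)$ tests ensures that none of them lies in the open interval $(\alpha,\beta)$. We call this \emph{resolving} the numbers.

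\paragraph{Instances and upper sets.}
An \emph{instance} is a finite planar set $P$ in which every point $p$ carries two reals, $c_p$ and $w_p\ge0$. The $x$-coordinates are distinct, and the $y$-coordinates, called \emph{heights}, are distinct positive integers. Any set of distinct points can be put in this form without changing $\preceq$. To do so, replace the coordinates by the ranks in the lexicographic orders of $(x,y)$ and of $(y,x)$.

For $S\subseteq P$ let $c(S)$ and $w(S)$ be the corresponding sums. The \emph{mass} of $S$ at $\lambda$ is
\[
m_\lambda(S)=c(S)-\lambda\, w(S).
\]
A set $S\subseteq P$ is an \emph{upper set} of $P$ if $p\in S$, $q\in P$ and $p\preceq q$ imply $q\in S$. For an integer $h\ge1$, an upper set is \emph{$h$-admissible} if all its points have height at least $h$.

The $h$-admissible sets are closed under union and intersection, and mass is additive. Hence those of maximum mass are closed under intersection, and one of them is contained in all the others. We denote it by $U_\lambda(P,h)$, and abbreviate $U_\lambda(P)=U_\lambda(P,1)$.

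\begin{lemma}\label{lem:nest}
If $\lambda\le\lambda'$ and $h\le h'$, then $U_{\lambda'}(P,h')\subseteq U_\lambda(P,h)$.
\end{lemma}
\begin{proof}
Put $U=U_\lambda(P,h)$ and $U'=U_{\lambda'}(P,h')$. The set $U\cup U'$ is $h$-admissible, so $m_\lambda(U'\setminus U)\le0$. The weights are nonnegative, so $m_{\lambda'}(U'\setminus U)\le0$ too. Thus the $h'$-admissible set $U\cap U'$ has at least the mass of $U'$ at $\lambda'$. The minimality of $U'$ gives $U'\subseteq U$.
\end{proof}

The \emph{label} $\kappa_\lambda(p)$ of $p$ in $P$ is the largest $h$ with $p\in U_\lambda(P,h)$, or $0$ if there is none. By Lemma~\ref{lem:nest},
\[
U_\lambda(P,h)=\{p : \kappa_\lambda(p)\ge h\},
\]
and every label is nonincreasing in $\lambda$. The points that share a positive label form a \emph{group}.

The next lemma describes how the two sides of a vertical line interact. Subsets of an instance keep their heights.

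\begin{lemma}\label{lem:split}
Let $Q=A\cup B$, where every point of $A$ lies to the left of every point of $B$, and let $h\ge1$. For an $h$-admissible set $V$ of $B$, let $g(V)$ be the smallest integer that is at least $h$ and exceeds all heights in $B\setminus V$. Then
\[
U_\lambda(Q,h)=U_\lambda(A,g(V))\cup V,
\]
where $V$ is the smallest $h$-admissible set of $B$ that maximizes $m_\lambda(U_\lambda(A,g(V)))+m_\lambda(V)$.
\end{lemma}
\begin{proof}
For $a\in A$ and $b\in B$ we never have $b\preceq a$, and we have $a\preceq b$ exactly when $y_a<y_b$. Hence, for $X\subseteq A$ and $V\subseteq B$, the set $X\cup V$ is $h$-admissible in $Q$ if and only if $V$ is $h$-admissible in $B$ and $X$ is $g(V)$-admissible in $A$. For fixed $V$, the smallest optimal $X$ is $U_\lambda(A,g(V))$. Since $U_\lambda(Q,h)$ is contained in every optimal set, its part in $B$ is the smallest optimal $V$.
\end{proof}

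\section{Isotonic regression in the plane}\label{sec:levels}

Throughout this section $P$ is an instance with $N\le n$ points and heights $1,\dots,N$. Our aim is to determine $U_\lambda(P)$ for all $\lambda$ at once.

\subsection{The decision procedure}\label{sec:sweep}

Fix $\lambda$ and omit it from the notation. We insert the points from left to right, and maintain the groups of the set $A$ of points inserted so far. Two invariants hold: every group has positive mass, and its label is the height of a point of $A$.

Let $q$ be the next point, and apply Lemma~\ref{lem:split} with $B=\{q\}$. For $h>y_q$ we get $U(A\cup\{q\},h)=U(A,h)$. For $h\le y_q$ there are two candidates, $U(A,y_q+1)$ and $U(A,h)\cup\{q\}$. The second is obtained from the first by adding
\[
S_h=\{q\}\cup\{p\in A : h\le\kappa(p)<y_q\},
\]
and it is chosen exactly when $m(S_h)>0$. Groups have positive mass, so $m(S_h)$ can only grow as $h$ decreases.

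Let $h_0$ be the largest $h\le y_q$ with $m(S_h)>0$. Then $S_{h_0}$ becomes a single group with label $h_0$, and all other labels stay the same. If there is no such $h$, the points of $S_1$ get label $0$ and all other labels stay the same.

To find $h_0$, start with $\{q\}$ and absorb the groups with labels below $y_q$, in decreasing order of label, until the mass becomes positive or no such group remains. Thus $h_0$, if it exists, is either $y_q$ or the label of the last absorbed group, and the invariants persist.

We keep the groups in a search tree ordered by label, each as a linked list with its totals of $c$ and $w$. An insertion creates at most one group, and an absorption destroys one. The whole sweep therefore takes $O(N\log N)$ time.

The sweep depends on $\lambda$ only through comparisons of the form $m_\lambda(S)>0$. Such a comparison is independent of $\lambda$ if $w(S)=0$, and is equivalent to $\lambda<c(S)/w(S)$ otherwise. So the labels are right-continuous step functions of $\lambda$. We write $\lambda^-$ for a value slightly smaller than $\lambda$, with no breakpoint in $[\lambda^-,\lambda)$. To run the sweep at $\lambda^-$, we also accept a comparison when $m_\lambda(S)=0$ and $w(S)>0$. This proves the following.

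\begin{theorem}\label{thm:sweep}
The labels of an $N$-point instance at $\lambda$, or at $\lambda^-$, can be computed in $O(N\log N)$ time. Each group has positive mass, and its label is the height of a point of the instance. The labels are nonincreasing, right-continuous step functions of $\lambda$, and each of their breakpoints has the form $c(S)/w(S)$.
\end{theorem}

\subsection{The optimization procedure}\label{sec:opt}

We say that an instance is \emph{frozen} on $[\alpha,\beta)$ if its labels are constant there. Equivalently, each of the sets $U_\lambda(\cdot,h)$ is constant there.

We describe a recursive procedure $\Freeze$. It receives an instance $P$, numbers $\alpha<\lambda^*\le\beta$, and access to tests for $\lambda^*$. It shrinks the interval, keeping $\alpha<\lambda^*\le\beta$, until $P$ is frozen on $[\alpha,\beta)$. It will use only $O(\log N)$ tests for $\lambda^*$.

If $N\le3$, it simply resolves the at most seven numbers $c(S)/w(S)$. Assume from now on that $N>3$.

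\smallskip\noindent
{\bf Interval shrinking.}
Define the potential
\[
\Phi(\lambda)=\sum_{p\in P}\kappa_\lambda(p).
\]
It is a nonincreasing, right-continuous function with integer values in $[0,N^2]$, and one sweep evaluates it. Since each label is monotone, $P$ is frozen on $[\alpha,\beta)$ if and only if the \emph{gap} $\Delta=\Phi(\alpha)-\Phi(\beta^-)$ is zero.

While $\Delta>0$ we perform a \emph{round}. Put $\mu=\Phi(\beta^-)+\lfloor\Delta/2\rfloor$, and define the \emph{pivot}
\[
\gamma=\min\{\lambda : \Phi(\lambda)\le\mu\}.
\]
Since $\Phi(\beta^-)\le\mu<\Phi(\alpha)$, we have $\alpha<\gamma<\beta$. We compute $\gamma$ as explained below, and make a single test for $\lambda^*$, at $\gamma$.

If $\beta$ is replaced by $\gamma$, the new gap is $\Phi(\alpha)-\Phi(\gamma^-)\le\Phi(\alpha)-\mu-1\le\Delta/2$. If $\alpha$ is replaced by $\gamma$, it is $\Phi(\gamma)-\Phi(\beta^-)\le\lfloor\Delta/2\rfloor$. Hence there are at most $2\log_2N+1$ rounds.

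\smallskip\noindent
{\bf Simulation in phases.}
To compute the pivot, we treat $\gamma$ itself as a hidden value. It does not depend on $\lambda^*$, and a test for it costs one sweep of $P$, because $\gamma\le\lambda$ if and only if $\Phi(\lambda)\le\mu$. We work with a separate interval $J=[\alpha',\beta')$, initially $[\alpha,\beta)$, and maintain $\alpha'<\gamma\le\beta'$.

Let $r\ge10$ be an integer parameter, to be fixed later. Cut $P$ by vertical lines into at most $r$ nonempty \emph{blocks}, each with at most $\lceil N/r\rceil$ points. There is one phase for each block, from left to right.

Consider the phase of a block $B$. Let $A$ be the union of the earlier blocks, and put $Q=A\cup B$. At the start of the phase $A$ is frozen on $J$; this is vacuous in the first phase. The phase shrinks $J$ until $Q$ is frozen on it.

After the last phase $P$ is frozen on $J$, so $\Phi(\lambda)=\Phi(\alpha')>\mu$ throughout $J$. Together with $\gamma\le\beta'$, this gives $\gamma=\beta'$, and the pivot has been found. It remains to implement a phase, which we do in two steps.

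\smallskip\noindent
{\bf Compressing the earlier phases.}
A sweep of $A$ at $\alpha'$ yields the groups of $A$, which are the same for all $\lambda\in J$. The heights of $B$ cut the $y$-axis into $|B|+1$ open ranges. By Theorem~\ref{thm:sweep}, the label of every group lies in one of these ranges. The union of all groups whose labels lie in the same range is called a \emph{bundle}.

We replace each nonempty bundle $Z$ by one new point, carrying the numbers $c(Z)$ and $w(Z)$. Its height is the smallest label in $Z$. The new points receive arbitrary distinct $x$-coordinates to the left of $B$. Let $\hat A$ be the set of new points, and put $\hat Q=\hat A\cup B$. This is an instance with at most $2|B|+1$ points. The \emph{expansion} of a subset of $\hat Q$ is obtained by replacing each new point by its bundle.

\begin{lemma}\label{lem:compress}
If $\lambda\in J$ and $h$ is the height of a point of $B$, then $U_\lambda(Q,h)$ is the expansion of $U_\lambda(\hat Q,h)$.
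\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:split} to $Q$ and to $\hat Q$. The admissible sets $V\subseteq B$ and the numbers $g(V)$ are the same in both cases.

Each $g(V)$ is a height of $B$, or such a height plus one. It therefore does not separate two labels in the same range. So $U_\lambda(A,g(V))$, which is the union of the groups with label at least $g(V)$, is the union of the bundles whose new points have height at least $g(V)$.

Every point of $\hat A$ has positive mass at $\lambda$, because its bundle is a union of groups. So $U_\lambda(\hat A,g(V))$ consists of all points of $\hat A$ of height at least $g(V)$.

It follows that $U_\lambda(A,g(V))$ is the expansion of $U_\lambda(\hat A,g(V))$, and that these two sets have the same mass. The two applications of Lemma~\ref{lem:split} thus maximize the same function of $V$, and select the same $V$.
\end{proof}

We renumber the heights of $\hat Q$ by rank and call $\Freeze$ on $\hat Q$, with the interval $J$ and the hidden value $\gamma$. The tests for $\gamma$ that this call requests are answered by sweeps of $P$. All its other work involves only $\hat Q$. By Lemma~\ref{lem:compress}, when the call returns, $U_\lambda(Q,h)$ is constant on the new interval $J$ for every height $h$ of $B$.

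\smallskip\noindent
{\bf Completing the phase.}
Each remaining height is settled by a single comparison, and these comparisons are independent of one another. Let $B_h$ be the set of points of $B$ of height at least $h$. If $B_h$ is empty, Lemma~\ref{lem:split} gives $U_\lambda(Q,h)=U_\lambda(A,h)$, which is already constant on $J$. Otherwise we use the following.

\begin{lemma}\label{lem:two}
Let $h^+$ be the smallest height in $B_h$, and put
\[
Y_h=U_\lambda(Q,h^+),\qquad Y'_h=U_\lambda(A,h)\cup B_h .
\]
Then $Y_h\subseteq Y'_h$. The set $U_\lambda(Q,h)$ equals $Y'_h$ if $m_\lambda(Y'_h\setminus Y_h)>0$, and equals $Y_h$ otherwise.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split}, $Y_h\cap A=U_\lambda(A,g)$ for some $g\ge h^+\ge h$. Lemma~\ref{lem:nest} then gives $Y_h\subseteq Y'_h$. Both sets are $h$-admissible in $Q$.

Let $V=U_\lambda(Q,h)\cap B$. If $V=B_h$, then $g(V)=h$ and $U_\lambda(Q,h)=Y'_h$. Otherwise $V$ misses a point of $B_h$, so $g(V)>h^+$. In that case $U_\lambda(Q,h)$ is $h^+$-admissible, and hence equals $Y_h$.

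So $U_\lambda(Q,h)$ is one of the two sets. It is the one of larger mass, or the smaller one in case of a tie.
\end{proof}

At this stage $Y_h$ and $Y'_h$ do not depend on $\lambda\in J$. We obtain their totals of $c$ and $w$, for all $h$ together, by sweeping $A$ and $Q$ at $\alpha'$ and taking suffix sums over labels and heights. We then resolve, with respect to $\gamma$, the at most $N$ numbers
\[
\frac{c(Y'_h\setminus Y_h)}{w(Y'_h\setminus Y_h)}
\]
whose denominator is nonzero. Afterwards every comparison in Lemma~\ref{lem:two} has a fixed outcome on $J$. Thus $Q$ is frozen on $J$, and the phase is over.

\subsection{Analysis}\label{sec:analysis}

A call to $\Freeze$ on $N>3$ points has $O(\log N)$ rounds, each with at most $r$ phases. A phase makes one recursive call. It also performs $O(\log N)$ sweeps, including those that answer the tests of the recursive call. Apart from its recursive calls and its own tests for $\lambda^*$, the call therefore takes $O(rN\log^3N)$ time.

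The recursive instances of one round have total size at most $\sum_B(2|B|+1)\le3N$. Each has at most
\[
2\lceil N/r\rceil+1\le\max\{3,\,5N/r\}
\]
points. Over all rounds, their total size is at most $3N(2\log_2N+1)\le 9N\log_2 n$.

Consequently the recursion has depth at most $D=\lceil\log_{r/5}n\rceil$, and the instances at depth $\ell$ have total size at most $N(9\log_2n)^\ell$. The overall time is
\[
O\bigl(N\, r\,\log^3n\,(9\log_2n)^{D}\bigr).
\]
For $n\ge4$, take $r=5\cdot2^{\lceil\sqrt{\log_2n\,\log_2\log_2n}\,\rceil}$. Then $D\le\sqrt{\log_2n/\log_2\log_2n}+1$, and the bound becomes $N\cdot2^{O(\sqrt{\log n\log\log n})}$. Instance sizes decrease geometrically along the recursion stack, so the storage is $O(N)$. We record the outcome.

\begin{theorem}\label{thm:freeze}
Let $P$ be an instance with $N\le n$ points, and let $\alpha<\lambda^*\le\beta$. Using $O(\log N)$ tests for $\lambda^*$ and $N\cdot2^{O(\sqrt{\log n\log\log n})}$ additional time, one can shrink the interval, keeping $\alpha<\lambda^*\le\beta$, so that $P$ is frozen on $[\alpha,\beta)$.
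\end{theorem}

Now suppose that we know numbers $\alpha_0<\beta_0$ with $U_{\alpha_0}(P)=P$ and $U_{\beta_0}(P)=\emptyset$. The \emph{level} of a point $p$ is
\[
\theta(p)=\min\{\lambda : p\notin U_\lambda(P)\}.
\]
Thus $U_\lambda(P)=\{p:\theta(p)>\lambda\}$ for every $\lambda$. Levels can be computed separately in each band of values.

\begin{lemma}\label{lem:band}
Let $a\le b$ and $P'=U_a(P)\setminus U_b(P)$. Every point of $P'$ has the same level in $P'$ as in $P$.
\end{lemma}
\begin{proof}
The upper sets of $P$ that lie between $U_b(P)$ and $U_a(P)$ are exactly the sets $U_b(P)\cup Y$, where $Y$ is an upper set of $P'$. For $\lambda\in[a,b]$, the set $U_\lambda(P)$ is one of them, by Lemma~\ref{lem:nest}. Hence $U_\lambda(P')=U_\lambda(P)\cap P'$ for these $\lambda$. In particular $U_a(P')=P'$ and $U_b(P')=\emptyset$, so Lemma~\ref{lem:nest} extends the equality to all $\lambda$.
\end{proof}

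Apply Theorem~\ref{thm:freeze}, starting from $\alpha_0$ and $\beta_0$, to the median level
\[
\lambda^*=\min\{\lambda : |U_\lambda(P)|\le N/2\}.
\]
A test for this value is one sweep. On the resulting interval $[\alpha,\beta)$ we have $|U_\lambda(P)|=|U_\alpha(P)|>N/2$, so $\lambda^*=\beta$.

Sweeps at $\beta$ and at $\beta^-$ now divide $P$ into the points with level greater than, equal to, and smaller than $\lambda^*$. The first and third parts have at most $N/2$ points each. By Lemma~\ref{lem:band} we may treat them recursively, with the same $\alpha_0$ and $\beta_0$. This recursion has depth $O(\log n)$, and the subproblems at each depth are disjoint. The extra logarithmic factor is absorbed in the bound, which gives:

\begin{theorem}\label{thm:levels}
Given an $n$-point instance $P$ and numbers $\alpha_0,\beta_0$ with $U_{\alpha_0}(P)=P$ and $U_{\beta_0}(P)=\emptyset$, all the levels can be computed deterministically in $n\cdot2^{O(\sqrt{\log n\log\log n})}$ time and $O(n)$ storage.
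\end{theorem}

\noindent{\bf Remark.}
At every depth of the recursion, a point stands for a subset of the input points. So every value of $\lambda$ that the algorithm uses, other than $\alpha_0$ and $\beta_0$, is a quotient $c(S)/w(S)$ of two sums of input numbers. On rational input all intermediate numbers therefore have polynomial length, and the algorithm is strongly polynomial.

\subsection{Least squares and other losses}

Return to the regression problem, and put $c_p=w_pz_p$. Points at the same location must receive the same value, so we merge them and add up their numbers $c_p$ and $w_p$. Every point has positive mass at $\alpha_0=\min_p z_p-1$, and no point has positive mass at $\beta_0=\max_pz_p$. Theorem~\ref{thm:levels} thus applies.

The level function $\theta$ is isotonic, because each set $\{\theta>\lambda\}=U_\lambda(P)$ is an upper set. Let $f$ be any isotonic function, and let $a$ be smaller than all values of $f$ and $\theta$. Integrating $w_p(\lambda-z_p)=-m_\lambda(\{p\})$ from $a$ to $f(p)$, and summing over $p$, gives
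\begin{equation}\label{eq:layer}
\frac12\sum_pw_p(f(p)-z_p)^2=\frac12\sum_pw_p(a-z_p)^2-\int_a^\infty m_\lambda(\{f>\lambda\})\,d\lambda .
\end{equation}
Each set $\{f>\lambda\}$ is an upper set, so its mass is at most that of $U_\lambda(P)=\{\theta>\lambda\}$. Hence $\theta$ minimizes the left-hand side of~\eqref{eq:layer}, and we reach our main result.

\begin{theorem}\label{thm:iso}
The weighted least-squares isotonic regression of $n$ arbitrary points in the plane can be computed exactly, by a deterministic strongly polynomial algorithm, in $n\cdot2^{O(\sqrt{\log n\log\log n})}$ time and $O(n)$ storage.
\end{theorem}

\noindent{\bf Remark.}
Suppose that the loss at $p$, as a function of the fitted value $t$, has derivative $w_p\psi(t)(t-z_p)$, for a common positive continuous function $\psi$. Then~\eqref{eq:layer} has an analogue with $\psi(\lambda)\,d\lambda$ in place of $d\lambda$, so the same $\theta$ is optimal. This observation is classical~\cite{BB}, and it extends Theorem~\ref{thm:iso} to the corresponding Bregman losses. We do not know whether the subpolynomial factor in the theorem can be made polylogarithmic.

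\section{Minimum-energy scheduling}\label{sec:energy}

Job $j$ has a window $[a_j,b_j]$, with $a_j<b_j$, and requires $v_j>0$ units of work. The endpoints of the windows cut the time between the first release and the last deadline into a set $E$ of fewer than $2n$ \emph{elementary intervals}.

We identify a set $T\subseteq E$ with its union. Let $|T|$ denote its total length, and let $v(T)$ be the total work of the jobs whose windows lie inside $T$. A speed function $s\ge0$ is \emph{feasible} if some preemptive schedule at this speed completes every job within its window. Feasibility clearly requires
\begin{equation}\label{eq:horn}
\int_Ts(t)\,dt\ \ge\ v(T)\qquad\text{for all }T\subseteq E .
\end{equation}
Conversely, if~\eqref{eq:horn} holds, even just for those $T$ that are intervals, then the earliest-deadline-first rule completes every job on time. This is Horn's criterion~\cite{Horn}, applied after measuring time by the available work.

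\subsection{The planar instance}

We represent a time interval $[a,b]$ by the point $(a,-b)$. Then $p\preceq q$ means that the interval of $p$ contains the interval of $q$. The instance $P$ has two kinds of points:
\begin{itemize}
\item for each job $j$, the point of its window, with $c=v_j$ and $w=0$;
\item for each $e\in E$, the point of $e$, with $c=0$ and $w=|e|$.
\end{itemize}
Coinciding points are merged, as before.

All points have positive mass at every $\lambda<0$, so we may take $\alpha_0=-1$, and all levels are nonnegative. Every nonempty upper set contains an elementary interval, so we may take $\beta_0=\sum_jv_j/\min_{e\in E}|e|$. We compute the levels by Theorem~\ref{thm:levels}, and let $\theta(t)$ be the level of the elementary interval that contains the time $t$.

An upper set whose elementary intervals form the set $T$ can contain only jobs whose windows lie inside $T$. Moreover, $T$ together with all these jobs is an upper set. It follows that
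\[
T_\lambda=\{e\in E:\theta(e)>\lambda\}
\]
attains the maximum in
\[
G(\lambda)=\max_{T\subseteq E}\bigl(v(T)-\lambda|T|\bigr).
\]
The function $G$ is continuous and piecewise linear. Its right derivative is $-|T_\lambda|$, and it vanishes for large $\lambda$. Writing $u^+=\max\{u,0\}$, we obtain
\begin{equation}\label{eq:G}
G(\lambda)=\int_\lambda^\infty|T_\nu|\,d\nu=\int(\theta(t)-\lambda)^+\,dt .
\end{equation}

\subsection{Analysis}

The following two lemmas show that $\theta$ is the speed function of~\cite{YDS}. They are a special case of Fujishige's theory of lexicographically optimal bases~\cite{Fuj}; see also~\cite{SSS}.

\begin{lemma}\label{lem:feasible}
The speed function $\theta$ is feasible.
\end{lemma}
\begin{proof}
Let $\lambda_1>\dots>\lambda_k$ be the distinct levels of the elementary intervals. Put $F_0=\emptyset$ and $F_i=\{e\in E:\theta(e)\ge\lambda_i\}$, so that $F_{i-1}=T_{\lambda_i}$ and $F_k=E$.

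Fix $T\subseteq E$, and let $R_i=T\cap(F_i\setminus F_{i-1})$. Since $F_{i-1}$ attains $G(\lambda_i)$,
\[
v(F_{i-1}\cup R_i)-v(F_{i-1})\le\lambda_i|R_i| .
\]
Consider a job whose window lies inside $T$, and take the smallest $i$ for which the window lies inside $F_i$. The window then lies inside $F_{i-1}\cup R_i$ but not inside $F_{i-1}$. So the job is counted on the left-hand side for this $i$.

Summing over $i$ gives $v(T)\le\sum_i\lambda_i|R_i|=\int_T\theta(t)\,dt$, which is~\eqref{eq:horn}.
\end{proof}

\begin{lemma}\label{lem:optimal}
For every feasible $s$ and every convex nondecreasing $\Pi$ on $[0,\infty)$, we have $\int\Pi(s(t))\,dt\ge\int\Pi(\theta(t))\,dt$.
\end{lemma}
\begin{proof}
For every $\lambda\ge0$, equations~\eqref{eq:horn} and~\eqref{eq:G} give
\[
\int(s(t)-\lambda)^+\,dt\ \ge\ \int_{T_\lambda}(s(t)-\lambda)\,dt\ \ge\ v(T_\lambda)-\lambda|T_\lambda|\ =\ \int(\theta(t)-\lambda)^+\,dt .
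\]
The function $\Pi$ can be written as $\Pi(u)=\Pi(0)+\int_{[0,\infty)}(u-\lambda)^+\,d\rho(\lambda)$ for a nonnegative measure $\rho$. Integrating the inequality against $\rho$ proves the lemma.
\end{proof}

Once $\theta$ is known, the earliest-deadline-first rule produces the schedule itself in $O(n\log n)$ time. This establishes our second result.

\begin{theorem}\label{thm:energy}
A minimum-energy preemptive schedule for $n$ jobs with arbitrary real release times, deadlines and work requirements, on one variable-speed processor, can be computed deterministically in $n\cdot2^{O(\sqrt{\log n\log\log n})}$ time and $O(n)$ storage. The same schedule is optimal for all convex nondecreasing power functions.
\end{theorem}

\end{document}
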